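\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conv*}{Convention}

\title{Universal $L_\infty$-algebroids of linear foliations from the big bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singh constructed minimal resolutions of the singular foliations defined by the linear actions of $\mf{gl}(V,W)$, $\mf{sl}(V)$ and $\mf{sp}(V,\omega)$, and of their analogues on vector bundles. He made the first two into differential graded Lie algebroids, and found a binary and a ternary bracket on the third. We give a short construction in which the required identities are inherited from the Poisson bracket of $\wedge(V^*\oplus V)$. In the symplectic case it yields more: in every dimension, the same resolution is a differential graded Lie algebroid, with a bracket given by a two-term formula.
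\end{abstract}

\tableofcontents

\section{Introduction}

A singular foliation on a manifold $M$ is a locally finitely generated sheaf $\mc F$ of $C^\infty$-modules of vector fields that is closed under the Lie bracket. A \emph{geometric resolution} of $\mc F$ is an exact sequence
\[
\cdots\xrightarrow{\ d\ }\Gamma(R_{-1})\xrightarrow{\ d\ }\Gamma(R_0)\xrightarrow{\ \rho\ }\mc F\longrightarrow0
\]
given by vector bundles and bundle maps. It is \emph{minimal} at a point if $d$ vanishes there. Since partitions of unity are available, we work with global sections.

Laurent-Gengoux, Lavau and Strobl \cite{LGLS} proved that every geometric resolution carries an $L_\infty$-algebroid structure, unique up to homotopy, called a \emph{universal} $L_\infty$-algebroid of $\mc F$. Their proof does not supply formulas, and it produces brackets of arbitrary arity. The best possible outcome is a \emph{dg-Lie algebroid}. This means a graded Lie bracket on $\Gamma(R)$ for which $d$ is a derivation, $\rho$ preserves brackets, and
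\[
[u,\varphi v]=\varphi[u,v]+\rho(u)(\varphi)\,v\qquad(\varphi\in C^\infty(M)).
\]
Here $d=0$ in degree $0$ and $\rho=0$ in negative degrees.

The foliation of a vector space $V$ by $\mf{gl}(V)$ has such a structure \cite[Example 3.99]{LGLS}. Singh \cite{Singh} asked whether other linear actions also admit explicit constructions, whether these extend to leaves of positive dimension, and whether they can be chosen to be dg-Lie algebroids. He settled all three questions for the stabilizer $\mf{gl}(V,W)$ of a subspace and for $\mf{sl}(V)$. For $\mf{sp}(V,\omega)$ he found a minimal resolution, a compatible binary bracket that fails the Jacobi identity, and a ternary bracket correcting the failure. This gives a dg-Lie algebroid for $\dim V\le4$ and a complete $L_\infty$-algebroid for $\dim V=6$. The third question was left open for $\dim V\geq6$.

We know of no other proof of these results. The recent paper \cite{DHKQ} also constructs strict brackets, but in degree $0$ only and for a different family, the vector fields vanishing to a given order.

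\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $E\to L$ be a vector bundle with fiber $V$ of dimension $n$, equipped with
\begin{itemize}
\item[i)] a subbundle with fiber $W\subseteq V$ (possibly zero), or
\item[ii)] a fiberwise volume form $\mu$, or
\item[iii)] a fiberwise symplectic form $\omega$.
\end{itemize}
Let $\mc F$ be the foliation of $E$ generated by the linear vector fields that preserve this structure. Then $\mc F$ has a universal $L_\infty$-algebroid that is a dg-Lie algebroid and is minimal along the zero section. It is given explicitly by Propositions \ref{prop:sub}, \ref{prop:sl} and \ref{prop:sp} when $L$ is a point, and by the associated bundles of Proposition \ref{prop:bundle} in general.
\end{thm}

The resolutions are isomorphic to those of \cite{Singh}, and in cases i) and ii) so are the dg-Lie algebroids. In case iii) we do not rederive Singh's binary and ternary formulas. We replace them by a different binary bracket, which needs no correction.

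The proof uses no result of \cite{Singh}, and has three ingredients.
\begin{itemize}
\item[-] Every identity with an argument of degree $0$ follows from equivariance (Lemma \ref{lem:model}). The same observation handles all vector bundles at once (Section \ref{sec:bundles}).
\item[-] For a subspace or a volume form, the remaining identities hold because we work in a Lie algebra of derivations of $\wedge V^*$ (Sections \ref{sec:sub} and \ref{sec:sl}).
\item[-] For a symplectic form, we build a dg-Lie algebra from the \emph{inverse} of $\omega$, and take the largest subcomplex that commutes with $\omega$ (Section \ref{sec:sp}). This is automatically a subalgebra, and in negative degrees it turns out to be the minimal resolution.
\end{itemize}
The last step is the main new idea. It removes the need for the left inverse $r^\omega$ of \cite[Section 2.4]{Singh}, for the direct verification of the derivation properties, and for the computation of the Jacobiator.

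For completeness, Section \ref{sec:iso} proves the one further result of \cite{Singh}, on the fibers of a minimal resolution. It is independent of Theorem \ref{thm:main}, and there we keep Singh's argument.

\section{Zero-dimensional leaves}\label{sec:point}

\begin{conv*}
For a finite-dimensional vector space $T$, we write $\Gamma(T)$ for the smooth maps $V\to T$. Linear and bilinear maps are applied to sections pointwise, and vector fields differentiate sections componentwise. In all exactness statements of this section, sections may also depend smoothly on a parameter in an arbitrary manifold $U$.
\end{conv*}

\subsection{Vector fields vanishing at the origin}

Let $B=\wedge(V^*\oplus V)$, with components $B^{p,q}=\wedge^pV^*\otimes\wedge^qV$ of parity $p+q$. We write its product by juxtaposition. The \emph{big bracket} \cite{KS,LR,Kos} is the super skew-symmetric biderivation of $B$ with
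\[
\{v,\xi\}=\xi(v),\qquad\{v,w\}=\{\xi,\eta\}=0\qquad(v,w\in V,\ \xi,\eta\in V^*).
\]
It has bidegree $(-1,-1)$. It satisfies the super Jacobi identity, since its Jacobiator is a derivation in each argument and vanishes on generators. An element $\alpha v\in B^{p,1}$ acts on $\wedge V^*$ by $\{\alpha v,\beta\}=\alpha\,\iota_v\beta$. This identifies $B^{\bullet,1}$ with the Lie superalgebra of derivations of $\wedge V^*$, whose bracket is the Nijenhuis--Richardson bracket.

Let $x\in\Gamma(V)$ be the identity map, and put $\delta=\{x,-\}$. This is contraction with the Euler vector field. It is an odd derivation of the big bracket, and $\delta^2=0$.

\begin{lem}\label{lem:koszul}
The complex $(\Gamma(\wedge^pV^*\otimes T),\delta)$ is exact at every $p\ge1$. The image of $\delta$ in $\Gamma(T)$ consists of the sections that vanish at $x=0$.
\end{lem}

\begin{proof}
By Hadamard's lemma, $C^\infty(U\times V)/(x^1,\dots,x^k)$ is the ring of smooth functions on $\{x^1=\dots=x^k=0\}$, where $x^{k+1}$ is not a zero divisor. So the coordinates form a regular sequence. The Koszul complex of a regular sequence in a commutative ring resolves the quotient by that sequence \cite[Corollary 4.5.5]{Wei}. Now tensor with $T$.
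\end{proof}

Write $\rho$ for $\delta\colon\Gamma(B^{1,1})=\Gamma(\mf{gl}(V))\to\Gamma(V)=\mf X(V)$, so that $\rho(A)=Ax$. Let $G\subseteq GL(V)$ be a closed subgroup with Lie algebra $\mf g$, and put $\mc F_{\mf g}=\rho(\Gamma(\mf g))$. For $A\in\mf g$ and $t$ in a $G$-module $T$, set
\[
\{A,t\}=\tfrac{d}{ds}\big|_{s=0}\exp(-sA)\,t .
\]
On $B$ this agrees with the big bracket, as one sees on generators. The group acts on $\Gamma(T)$ by $(gu)(x)=g\,u(g^{-1}x)$. Differentiating the action of $\exp(-sA)$ gives the Lie derivative $\mc L_Au=\{A,u\}+\rho(A)(u)$.

Consider finitely many finite-dimensional $G$-modules $R_0=\mf g,\ R_{-1},\ R_{-2},\dots$. Brackets with an element of degree $0$ will always be defined by
\begin{equation}\label{eq:deg0}
[A,u]=-[u,A]=\{A,u\}+\rho(A)(u)-\rho(u)(A)\qquad(A\in\Gamma(\mf g),\ u\in\Gamma(R)).
\end{equation}
On $\Gamma(\mf g)$ this is the action Lie algebroid. If $A$ is constant, then $[A,-]=\mc L_A$. If $\rho(A)=0$ and $u$ has negative degree, then $[A,u]=\{A,u\}$.

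\begin{defn}\label{def:model}
A \emph{model} for $G$ consists of such modules, a differential $d$ of degree $1$ on $\Gamma(R)$, and a graded Lie bracket on $\Gamma(R_{<0})$. Both operations must be $G$-equivariant and linear over functions, and must satisfy:
\begin{itemize}
\item[a)] $d$ vanishes at the origin, and $\rho\colon(\Gamma(R),d)\to\mc F_{\mf g}$ is a resolution;
\item[b)] $d[u,v]=[du,v]+(-1)^{|u|}[u,dv]$ for all $u,v$ of negative degree.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:model}
Together with \eqref{eq:deg0}, a model is a dg-Lie algebroid. It is therefore a universal $L_\infty$-algebroid of $\mc F_{\mf g}$, minimal at the origin.
\end{lem}

\begin{proof}
The Leibniz rule is clear from \eqref{eq:deg0}, the anchor preserves brackets, and $\rho d=0$. It follows that the Jacobiator, and the difference of the two sides in b), are linear over functions in arguments of any degree. Both vanish by assumption when all arguments have negative degree. Otherwise we may take one argument to be a constant $A\in\mf g$. The two identities then say that $\mc L_A$ is a derivation of the bracket and commutes with $d$. This follows by differentiating the $G$-equivariance of the bracket and of $d$.
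\end{proof}

By Lemma \ref{lem:koszul}, the spaces $R_{-i}=B^{i+1,1}$, with $\delta$ and the big bracket, form a model for $GL(V)$. This is \cite[Example 3.99]{LGLS}.

\subsection{Linear vector fields preserving a subspace}\label{sec:sub}

Let $W\subseteq V$ have annihilator $W^\circ$. Let $K_W^p\subseteq B^{p,1}$ consist of the derivations of $\wedge V^*$ that preserve the subalgebra $\wedge W^\circ$. For $p\geq 1$, these are the maps $\wedge^pV\to V$ whose value lies in $W$ whenever one argument does. In particular $K^1_W=\mf{gl}(V,W)$.

\begin{prop}\label{prop:sub}
The spaces $R_{-i}=K_W^{i+1}$, with $\delta$ and the big bracket, form a model for the stabilizer of $W$. The foliation consists of the vector fields that vanish at $0$ and are tangent to $W$.
\end{prop}

\begin{proof}
By definition $K_W$ is closed under commutators and contains $V$. Hence $\Gamma(K_W)$ is stable under $\delta=\{x,-\}$, and b) is inherited from $\Gamma(B)$.

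For a), we follow \cite{Singh} and choose a complement $W'$ of $W$. Then
\[
K_W^p=(\wedge^pV^*\otimes W)\oplus(\wedge^pW^\circ\otimes W').
\]
Apply Lemma \ref{lem:koszul} to both summands, treating the coordinates along $W$ as parameters in the second. The first summand resolves the $W$-valued fields vanishing at $0$, and the second resolves the $W'$-valued fields vanishing on $W$.
\end{proof}

\subsection{Linear vector fields preserving a volume form}\label{sec:sl}

Let $0\ne\mu\in\wedge^nV^*$. For $n\le 1$ we have $\mf{sl}(V)=0$, and $R=0$ is a model. So assume $n\ge2$. For $0\le p\le n$, let $K^p$ be the kernel of the partial trace
\[
\dv\colon B^{p,1}\to\wedge^{p-1}V^*,\qquad \dv(\alpha v)=(-1)^{p-1}\iota_v\alpha ,
\]
as in \cite{Singh}. Thus $K^0=V$ and $K^1=\mf{sl}(V)$. The map $\dv$ commutes with $\delta$, because contractions anticommute. It is onto: for dual bases $v_j,\xi^j$ and $j\notin I$, it sends $\xi^I\xi^jv_j$ (no sum) to $\xi^I$. Comparing dimensions gives $K^n=0$.

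\begin{prop}\label{prop:sl}
Put $R_{-i}=K^{i+1}$ for $0\le i\le n-2$, with $\delta$ and the big bracket. Add $R_{1-n}=\R\mu$, let $\mu$ have zero bracket with all elements of negative degree, and set $d\mu=\delta(\mu x)$. This is a model for $SL(V)$.
\end{prop}

\begin{proof}
For a), consider the short exact sequence of complexes, indexed by $0\le p\le n$,
\[
0\longrightarrow\Gamma(K^p)\longrightarrow\Gamma(B^{p,1})\xrightarrow{\ \dv\ }\Gamma(\wedge^{p-1}V^*)\longrightarrow0 .
\]
By Lemma \ref{lem:koszul}, the middle complex is exact at $p\ge1$. So the connecting map identifies the homology of the right complex at $p+1$ with that of $\Gamma(K)$ at $p$, for $p\geq1$. By the same lemma, the former vanishes for $1\le p\le n-2$, and for $p=n-1$ it is freely generated by $\delta\mu=\pm\dv(\mu x)$. Hence $\Gamma(K)$ is exact at $1\le p\le n-2$, and the kernel of $\delta$ on $\Gamma(K^{n-1})$ is freely generated by $\delta(\mu x)$. This proves a).

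For $\alpha\in\wedge^pV^*$ and $\beta\in\wedge^{n-p+1}V^*$, expanding $\iota_v(\alpha\beta)=0$ gives $\{\alpha v,\beta\}=\dv(\alpha v)\,\beta$. So $K$ consists exactly of the derivations of $\wedge V^*$ with image in $\bigoplus_{k<n}\wedge^kV^*$. These are closed under commutators; they form the Lie superalgebra $S(n)$ of \cite{Kac}. Thus the Jacobi identity and b) are inherited on $\Gamma(K)$.

Adding a central generator preserves the Jacobi identity. In b) with $u=\mu$, all three terms vanish, because $\mf{sl}(V)$ acts trivially on $\mu$ and $\{K^{n-1},K^p\}=0$ for $p\ge2$.
\end{proof}

\subsection{Linear vector fields preserving a symplectic form}\label{sec:sp}

Let $\omega\in B^{2,0}$ be non-degenerate. The even derivation $\{\omega,-\}$ kills $V^*$ and restricts to a skew isomorphism $V\to V^*$. The inverse is again skew, so it is the restriction of $\{\pi,-\}$ for a unique $\pi\in B^{0,2}$. Put
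\[
e=\{\omega,-\}\colon B^{p,q}\to B^{p+1,q-1},\qquad f=\{\pi,-\}\colon B^{p,q}\to B^{p-1,q+1}.
\]
The derivation $ef-fe$ equals $1$ on $V^*$ and $-1$ on $V$. Therefore
\begin{equation}\label{eq:sl2}
ef-fe=p-q\quad\text{on }B^{p,q}.
\end{equation}
We need the usual Lefschetz-type consequence of this relation.

\begin{lem}\label{lem:lef}
On $B^{p,q}$, the map $e$ is injective if $p<q$, and $ef$ is bijective if $p>q$.
\end{lem}

\begin{proof}
Choose a basis $v_j$ of $V$, and declare the basis $v_j,\,e(v_j)$ of $V\oplus V^*$ orthonormal. Then $f$ is the transpose of $e$ on generators, hence on $B$. By \eqref{eq:sl2}, we get $\langle efb,b\rangle=\|fb\|^2=\|eb\|^2+(p-q)\|b\|^2$. Both claims follow.
\end{proof}

We also use the odd derivation
\[
\sigma=e\delta-\delta e=\{ex,-\},
\]
which is contraction with the covector $ex=-\iota_x\omega$. Since the big bracket vanishes on $\wedge V^*$, we have $\sigma^2=0$ and $e\sigma=\sigma e$.

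\subsubsection{The projective resolution}

Adjoin an odd scalar $\eps$ with $\eps^2=0$. Then $B\oplus\eps B$ is a Lie superalgebra, with $\{\eps a,b\}=\eps\{a,b\}$ and $\{a,\eps b\}=(-1)^{|a|}\eps\{a,b\}$. The map $e$ is a derivation of it, acting on each summand separately. The spaces
\[
C_{-i}=B^{i+1,1}\oplus\eps B^{i+1,2}\qquad(i\ge-1)
\]
form a $\mathbb Z$-graded Lie subalgebra. The element $x+\eps\pi\in\Gamma(C_1)$ has zero bracket with itself, since the big bracket vanishes on $\wedge V$. So $\Gamma(C)$ is a dg-Lie algebra with differential
\[
D=\{x+\eps\pi,-\},\qquad D(X+\eps a)=\delta X+\eps(fX-\delta a).
\]
It is exact in degrees $\le0$, because by Lemma \ref{lem:koszul} this holds for the subcomplex $\eps\Gamma(B^{\bullet,2})$ and for the quotient $\Gamma(B^{\bullet,1})$.

\begin{defn}
For $i\ge0$, let
\[
N_{-i}=\{u\in\Gamma(C_{-i})\mid eu=0\text{ and }eDu=0\}.
\]
For $i\ge1$, let $P_i$ be the kernel of $e\colon B^{i+1,2}\to B^{i+2,1}$.
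\end{defn}

Clearly $D$ maps $N_{-i-1}$ into $N_{-i}$, and $P_i=0$ for $i\ge n$.

\begin{prop}\label{prop:N}
\leavevmode
\begin{itemize}
\item[i)] $N_0$ is the kernel of $\rho$ on $\Gamma(\mf{sp}(V,\omega))$, and $DN_0=0$.
\item[ii)] For $i\ge1$, the map $a\mapsto\hat a=\frac1i\sigma a+\eps a$ is an isomorphism $\Gamma(P_i)\to N_{-i}$.
\item[iii)] The complex $\cdots\to N_{-2}\to N_{-1}\to N_0\to0$ is exact.
\end{itemize}
\end{prop}

\begin{proof}
i) By Lemma \ref{lem:lef}, $e$ is injective on $B^{1,2}$. Its kernel on $C_0$ is therefore the set of $A\in\mf{gl}(V)$ with $\{A,\omega\}=0$, which is $\mf{sp}(V,\omega)$. Such elements also annihilate $\pi$, so $DA=\rho(A)$ for $A\in\Gamma(\mf{sp}(V,\omega))$. Finally, $e$ is injective on $V$.

ii) Let $X+\eps a\in\Gamma(C_{-i})$ satisfy $eX=0$ and $ea=0$. By \eqref{eq:sl2} we have $efX=iX$, so
\[
eD(X+\eps a)=\sigma X+\eps\,(iX-\sigma a).
\]
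If this vanishes, then $X=\frac1i\sigma a$. Conversely, if $ea=0$ and $X=\frac1i\sigma a$, then $eX=0$ and $\sigma X=0$, because $e\sigma=\sigma e$ and $\sigma^2=0$.

iii) Let $u\in N_{-i}$ with $i\geq0$ and $Du=0$. By exactness of $\Gamma(C)$, we can write $u=Dw$ with $w=Y+\eps b\in\Gamma(C_{-i-1})$. Lemma \ref{lem:lef} provides $Z\in\Gamma(B^{i+3,1})$ with $efZ=eb$. Replacing $w$ by $w-DZ$, we may assume $eb=0$. Then $\hat b\in N_{-i-1}$ by ii), and $w=\hat b+Y'$ with $Y'\in\Gamma(B^{i+2,1})$. Now
\[
0=eu=eDY'=e\delta Y'+\eps\,efY'.
\]
Lemma \ref{lem:lef} gives $Y'=0$, so $u=D\hat b$.
\end{proof}

Put $R_0=\mf{sp}(V,\omega)$ and $R_{-i}=P_i$, and transport $D$ along $a\mapsto\hat a$. By Proposition \ref{prop:N}, we obtain a resolution of $\mc F_{\mf{sp}(V,\omega)}$. Its differential is read off from $D\hat a$:
\begin{equation}\label{eq:d}
da=\delta\sigma a\quad\text{on }\Gamma(P_1),\qquad da=\tfrac1i\,f\sigma a-\delta a\quad\text{on }\Gamma(P_i),\ i\ge2 .
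\end{equation}
It vanishes at the origin, since $\delta$ and $\sigma$ do.

\subsubsection{The $L_\infty$-algebroid structure}

\begin{prop}\label{prop:sp}
The resolution \eqref{eq:d} is a model for $Sp(V,\omega)$, with the bracket
\begin{equation}\label{eq:bracket}
[a,b]=\frac1j\,\{a,\sigma b\}+\frac{(-1)^i}{i}\,\{\sigma a,b\}\qquad(a\in\Gamma(P_i),\ b\in\Gamma(P_j)).
\end{equation}
\end{prop}

\begin{proof}
If $u,v\in N$, then $e$ kills $u$, $v$, $Du$ and $Dv$. Being a derivation, it also kills $\{u,v\}$ and $D\{u,v\}=\{Du,v\}\pm\{u,Dv\}$. Hence $N$ is a dg-Lie subalgebra of $\Gamma(C)$.

An element of $N_{<0}$ is determined by its coefficient of $\eps$. For $\{\hat a,\hat b\}$ this coefficient is \eqref{eq:bracket}. For $\{A,\hat a\}$ with $A\in N_0$ it is $\{A,a\}$, in agreement with \eqref{eq:deg0}. So \eqref{eq:bracket} is a graded Lie bracket satisfying b). All the operations are equivariant, because $Sp(V,\omega)$ preserves $x$, $\omega$, $\pi$ and the big bracket.
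\end{proof}

By Lemma \ref{lem:model}, Theorem \ref{thm:main} is now proved when $L$ is a point.

\begin{rmk}
The complex \eqref{eq:d} is the one found in \cite[Section 2.4.1]{Singh}. Indeed, if $\wedge^2V$ is identified with $\wedge^2V^*$ through $\omega$, then $f\colon B^{p,1}\to B^{p-1,2}$ becomes Singh's map $\phi_p^\omega$ up to sign. Lemma \ref{lem:lef} gives $B^{i+1,2}=P_i\oplus fB^{i+2,1}$, so $P_i\cong\operatorname{coker}\phi^\omega_{i+2}$. For $i\ge2$, our $d$ induces $-\delta$ on these cokernels. For $i=1$, the coefficient of $\eps$ in $D\hat a\in N_0$ vanishes, so $f\sigma a=\delta a$ and $d=\delta f^{-1}\delta$. Up to sign, these are Singh's differentials.
\end{rmk}

\begin{rmk}
The algebra $\Gamma(C)$ is modeled on Singh's semidirect product, with $\wedge^2V$ in place of $\wedge^2V^*$. These two spaces are isomorphic under $\mf{sp}(V,\omega)$ but not under $\mf{gl}(V)$, so the change affects the bracket.

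The definition of $N$ is motivated by Riemann normal coordinates. If $\pi+a$ is viewed as an inverse metric on the odd vector space with function algebra $\wedge V^*$, then $ea=0$ is the condition in the Gauss lemma. Expansions of the inverse metric of this kind occur in unfolded gravity \cite[Section 8.2]{Vas}. The proof does not rely on this analogy.
\end{rmk}

\section{Higher-dimensional leaves}\label{sec:bundles}

Let $\pr\colon E\to L$ carry a $G$-structure, that is, an atlas of trivializations $E|_U\cong U\times V$ with transition functions in $G$. Let $\mf a$ be the space of vector fields on $E$ that in these trivializations have the form
\[
X=Y+\rho(A),\qquad Y\in\mf X(U),\quad A\in C^\infty(U,\mf g).
\]
These are the infinitesimal automorphisms of the $G$-structure. They form the sections of its Atiyah algebroid $\mf g(E)\to L$. Let $\mc F$ be the $C^\infty(E)$-module that they generate.

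Suppose that $R$ is a model for $G$. Let $\mc R_0=\pr^*\mf g(E)$ be the action Lie algebroid, with sections $C^\infty(E)\otimes_{C^\infty(L)}\mf a$ and anchor $\varphi\otimes X\mapsto\varphi X$. For $i\ge1$, let $\mc R_{-i}$ be the pullback to $E$ of the bundle associated with the $G$-module $R_{-i}$.

\begin{prop}\label{prop:bundle}
The fiberwise differential and bracket of the model, together with
\begin{equation}\label{eq:lie}
[\varphi\otimes X,u]=\varphi\,\mc L_Xu\qquad(\varphi\in C^\infty(E),\ X\in\mf a,\ u\in\Gamma(\mc R_{<0})),
\end{equation}
extend $\mc R_0$ to a dg-Lie algebroid $\mc R$. It resolves $\mc F$ and is minimal along $L$.
\end{prop}

\begin{proof}
In a trivialization we have $\mc R_0=\pr^*TU\oplus\mf g$. The second summand is intrinsic: it is the pullback of the bundle associated with $R_0=\mf g$. By equivariance, the differential and the bracket in negative degrees are therefore defined globally.

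The anchor maps the summand $\pr^*TU$ isomorphically onto the directions along $U$. The rest of the complex is the model with parameters in $U$, and its anchor is vertical. So $\mc R$ resolves $\mc F$ locally, hence globally by a partition of unity. The differential vanishes where $x=0$.

The local flow of $X\in\mf a$ preserves the $G$-structure, so it acts on $\mc R$ and defines a Lie derivative $\mc L_X$. In degree $0$ this is $[X,-]$. In negative degrees it is locally $\mc L_Xu=X(u)+\{A,u\}$. This expression is $C^\infty(L)$-linear in $X$, so \eqref{eq:lie} is well defined. On the summand $\mf g$ it agrees with \eqref{eq:deg0}, so condition b) holds on $\mc R$.

We finish as in Lemma \ref{lem:model}. The Jacobi identity and the derivation property of $d$ are linear over functions, and they hold when all arguments have negative degree. Otherwise we may take one argument to be some $X\in\mf a$. They then hold because the flow of $X$ preserves $d$ and the bracket.
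\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the three structures is constant in suitable local frames. These frames form a $G$-structure, where $G$ is the stabilizer of $W$, $\mu$ or $\omega$. A linear vector field is locally $Y+\rho(A)$ with $A\in C^\infty(U,\mf{gl}(V))$, and it preserves the structure exactly when $A$ takes values in $\mf g$. So the foliation of the theorem is generated by $\mf a$. Apply Proposition \ref{prop:bundle} to the models of Section \ref{sec:point}.
\end{proof}

In case i), Proposition \ref{prop:sub} also shows that $\mc F$ consists of all vector fields tangent to both the zero section and the subbundle.

\section{The isotropy $L_\infty$-algebra in a singular point}\label{sec:iso}

We close with the description of the fibers of a minimal resolution from \cite[Section 4]{Singh}, which builds on \cite[Remark 4.9]{LGLS}. Tensor products are over $C^\infty(V)$, and $I_0$ is the ideal of the origin.

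\begin{prop}
Let $\mc F$ be a singular foliation on $V$ that vanishes at $0$. Let $R$ be any universal $L_\infty$-algebroid of $\mc F$ that is minimal at $0$, with binary bracket $\ell_2$.
\begin{itemize}
\item[i)] There are isomorphisms $R_{-i}|_0\cong H_i(\Gamma(\wedge^\bullet V^*)\otimes\mc F,\ \delta\otimes1)$.
\item[ii)] If $\mc F$ is generated by a Lie algebra $\mf g$ of linear vector fields, then taking linear parts identifies the Lie algebra $\mc F/I_0\mc F$ with $\mf g$. Under i), the action of $X\in\mf g$ on $R|_0$ through $\ell_2$ is induced by the representation $\alpha\otimes Y\mapsto\mc L_X\alpha\otimes Y+\alpha\otimes[X,Y]$.
\end{itemize}
\end{prop}

\begin{proof}
i) By Lemma \ref{lem:koszul}, $\Gamma(\wedge^\bullet V^*)$ is a projective resolution of $\R=C^\infty(V)/I_0$. On the tensor product of two projective resolutions, both augmentations induce isomorphisms in homology \cite[Theorem 2.7.2 and its proof]{Wei}. Here the two maps are
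\[
R|_0\longleftarrow\Gamma(\wedge^\bullet V^*)\otimes\Gamma(R)\longrightarrow\Gamma(\wedge^\bullet V^*)\otimes\mc F ,
\]
and the left complex has zero differential by minimality.

ii) The Lie algebra map $\mf g\to\mc F/I_0\mc F$ is onto. Elements of $I_0\mc F$ vanish to second order, so taking linear parts inverts it. Lift $X\in\mf g$ to $\tilde X\in\Gamma(R_0)$. The operators $\mc L_X$ and $\ell_2(\tilde X,-)$ obey the Leibniz rule along the same vector field $X$. The first commutes with $\delta$ because $X$ is linear, and the second commutes with $d$. Hence $\mc L_X\otimes1+1\otimes\ell_2(\tilde X,-)$ is a well-defined chain map of the middle complex. The augmentations intertwine it with the two actions in the statement.
\end{proof}

\end{document}
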